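# The dynamical degree of billiards in a generic plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinreich proved that the billiards correspondence of a smooth plane curve of degree $d$ has dynamical degree at most an explicit cubic integer $\rho_d$, and conjectured that equality holds for very general curves. We prove this conjecture in every characteristic other than 2, and give explicit curves over $\mathbb Q$ that attain the bound. We also prove upper and lower bounds in terms of degree and class, which allow arbitrary singularities.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $\neq2$. Let $C_0\subset\mathbb P^2$ be an irreducible curve of degree $d\ge3$, with normalization $C$. Its *class* $m$ is the degree of the pullback of $\mathcal O(1)$ by the Gauss map. We have $m\le d(d-1)$, with equality exactly when $C_0$ is smooth.

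We use the coordinates $z=x_0+ix_1$ and $w=x_0-ix_1$. Unit vectors have the form $(u,u^{-1})$, so the phase space of [W1] is $X=C\times\mathbb P^1$. We assume $dz,dw\ne0$ on $C$, which is automatic in characteristic 0 and for smooth curves. Put $t=dz/dw$ and
$$\pi(c,u)=\big(u,\ z(c)-u^2w(c)\big),\qquad r(c,u)=\big(c,\ t(c)/u\big).$$
The map $\pi$ records the oriented line through $c$ with direction $u$. It is separable of degree $d$. The *secant correspondence* $s$ sends a point to the other $d-1$ points of its $\pi$-fibre. The involution $r$ is reflection in the tangent line.

The *billiards correspondence*, defined by Weinreich [W1] following Glutsyuk [G], is $b=r\circ s$. For an ample class $H$, put
$$\deg b^n=(b^n)_*H\cdot H,\qquad \lambda_1(b)=\lim_{n\to\infty}(\deg b^n)^{1/n}.$$
Iterates are counted with multiplicity, as in [T].

Let $\rho_{d,m}$ be the largest real root of
$$\Phi_{d,m}(\lambda)=(\lambda+1)^2(\lambda-d+1)-2m\lambda(\lambda-1).$$
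It exceeds $d-1$ and is strictly increasing in $m$. For $m>d$, let $\mu_{d,m}>d-1$ be the larger root of $\lambda^2-(2m-d)\lambda+d-1$. When $m=d(d-1)$ we write $\rho_d$ and $\mu_d$. Thus $\rho_d$ is the largest root of
$$\lambda^3-(2d^2-d-3)\lambda^2+(2d^2-4d+3)\lambda-(d-1).$$

### Previous results

The best previously known bounds are due to Weinreich.

* Every smooth curve has $\lambda_1(b)\le\rho_d$ [W1, Theorem 1.4].
* If $\operatorname{char}k\nmid2d$, the Fermat hyperbola $z^d+w^d=1$ has $\lambda_1(b)=\mu_d$. Consequently the generic curve has $\lambda_1(b)\ge\mu_d$ [W2, Theorem 1.2].

These bounds differ by about $2d$. For cubics they are $\mu_3\approx8.77$ and $\rho_3\approx11.21$.

Weinreich's *modified phase space* $P$ is the blowup of $X$ at the indeterminacy points of $r$ and $s$. He conjectured that, for a very general curve, $b$ is *algebraically stable* on $P$, meaning that $(b^n)_*=(b_*)^n$ on $N^1(P)$ for all $n$, and hence that $\lambda_1(b)=\rho_d$. See [W1, Conjecture 1.6] and [W2, Conjecture 1.3]. The case of conics is settled in [W1].

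### New results

"Very general" means outside a countable union of proper closed subsets of the parameter space.

**Theorem A.** *Let $d\ge3$ and $\operatorname{char}k\ne2$. For the generic curve of degree $d$, and for every very general one, $b$ is algebraically stable on $P$ and*
$$\lambda_1(b)=\rho_d.$$

**Theorem B.** *Let $d\geq 3$, and let $p\ne q$ be primes with $p\nmid d-1$ and $q\nmid d$. The conclusions of Theorem A hold for the curve*
$$x_0^2+x_1^2=\frac pq+2\operatorname{Re}(x_0+ix_1)^d.$$
*Moreover, the curves over $\mathbb Q$ for which they hold are dense, in the Euclidean topology, among real curves of degree $d$.*

For small $p/q$, the displayed curve has a nearly circular convex oval.

Call $C_0$ *transverse* if it meets the line at infinity in $d$ distinct points, none of which is a circular point. Equivalently, $z/w$ takes $d$ distinct values in $k^*$ at infinity.

**Theorem C.** *Let $C_0$ be irreducible of degree $d\geq 3$ and class $m$, with arbitrary singularities.*

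1. *We have $\deg b^n=O(\rho_{d,m}^{\,n})$. In particular, $\lambda_1(b)\le\rho_{d,m}$.*
2. *If $C_0$ is transverse and $m>d$, then $\lambda_1(b)\ge\mu_{d,m}$.*
3. *Over $\mathbb C$, a very general nodal curve of degree $d$ and geometric genus $g\ge1$ has $\lambda_1(b)=\rho_{d,m}$, where $m=2d+2g-2$.*

Part (1) contains the main theorem of [W1] and gives a strictly smaller bound for every singular irreducible curve. Part (2) extends the lower bound of [W2] from the generic curve to every smooth transverse curve.

### Method

As observed in [W1, Remark 7.10], the obstruction to stability lies in the exponentially branching orbits with isotropic direction. We control all these branches at once by degenerating to curves such as the folium $z^d+w^d=zw$. Near the node, every step of every branch divides a valuation by $d-1$, so no branch can return. This Newton polygon pattern is modelled on the Lubin–Katz theory of the canonical subgroup [K].

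To compute degrees we use divisor classes on all blowups at once, following Manin, Cantat and Boucksom–Favre–Jonsson [BFJ].

## 2. Divisors on all models

A *model* of a surface $Y$ is a smooth projective surface with function field $k(Y)$. A *divisor* will mean an $\mathbb R$-divisor on some model, identified with its pullbacks to higher models. Numerical classes of divisors form a space $\mathcal N(Y)=\varinjlim N^1(Y')$ with a nondegenerate intersection form. All coefficients are real.

A *test point* $\mathbf x$ is a $k$-embedding of $k(Y)$ in an algebraically closed field that is complete for a real valuation $v$ trivial on $k$. It has a centre on each model. For a divisor $\Delta$, let $\Delta(\mathbf x)$ be the valuation of a local equation of $\Delta$ at this centre. Every divisorial valuation arises in this way. So these numbers determine $\Delta$, and $\Delta$ is effective exactly when they are all nonnegative.

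A dominant separable rational map of surfaces $f:Y\dashrightarrow Z$ acts on divisors by
$$(f^*\Delta)(\mathbf y)=\Delta(f(\mathbf y)),\qquad (f_*\Delta)(\mathbf x)=\sum_{f(\mathbf y)=\mathbf x}\Delta(\mathbf y).$$
To see that $f_*\Delta$ is a divisor, apply flattening by blowups [RG]. It represents $f$ by a finite flat map from an integral surface carrying $\Delta$ to a model of $Z$, and $f_*\Delta$ is then the norm of $\Delta$. Norms commute with base change, so the projection formula holds on all higher models. Hence $f_*$ and $f^*$ induce adjoint operators on classes.

On $\mathcal N=\mathcal N(X)$ we obtain self-adjoint operators $r=r^*$ and $s=\pi^*\pi_*-1$. Both preserve effective classes, and therefore nef classes. The operator $r$ is an isometric involution. Since $\pi_*\pi^*=d$,
$$(s+1)(s-d+1)=0.\tag{1}$$

Write $b=rs$ for the composite operator as well. The number $((rs)^n\Delta)(\mathbf x)$ is the sum of $\Delta$ over the starting points of all $n$-step orbits ending at $\mathbf x$. Thus $(rs)^n$ is pull-push through the graph of the $n$th iterate. On every model $Y$ of $X$ we therefore have
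$$(b^n)_*\alpha\cdot\alpha'=(rs)^n\alpha\cdot\alpha'\qquad(\alpha,\alpha'\in N^1(Y)).\tag{2}$$

## 3. The operators $s$ and $r$

In this section $C_0$ is transverse, so $\deg t=m$. For general smooth curves, the formulas below agree with the matrices of [W1, §7].

Let $A=[C\times\{u\}]$, $B=[\{c\}\times\mathbb P^1]$ and $H=A+B$. At a point $c$ at infinity, $t(c)=(z/w)(c)\in k^*$. Let $S$ be the blowup of $X$ at the $2d$ points $(c,u)$ with $c$ at infinity and $u^2=t(c)$. Denote its exceptional curves by $G_j$, and put
$$G=\sum G_j,\qquad M=2A-G.$$

The classes $A,B,G_j$ span $N^1(S)$, and there is an orthogonal decomposition
$$\mathcal N=N^1(S)\oplus\mathcal E,\qquad\mathcal E=\bigoplus_{o\in S(k)}\mathcal E_o.$$
Here $\mathcal E_o$ consists of the divisors exceptional over $o$, that is, those vanishing at all test points not centred at $o$. The intersection form is negative definite on $\mathcal E$.

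**Lemma 1.** *The operator $s$ preserves $N^1(S)$ and $\mathcal E$, and*
$$sM=-M,\qquad sB=M+(d-1)B.\tag{3}$$

*Proof.* Oriented lines form the total space of $\mathcal O(2)$ over the $u$-line. Compactify it to a ruled surface $L$, with fibre class $f$ and section at infinity $\Sigma$.

Near a point of $C$ at infinity, the reciprocal of $z-u^2w$ is $w^{-1}/(z/w-u^2)$. The numerator and denominator vanish together only at the blown-up points, where they are local coordinates. Near $u=\infty$ one uses $u^{-2}z-w$ instead, and there is no indeterminacy. So $\pi:S\to L$ is a morphism, and it maps each $G_j$ isomorphically onto a fibre.

No curve is contracted, since $C_0$ is not a line. Hence $\pi$ is finite and flat. It follows that $s$ preserves $N^1(S)$, and by self-adjointness it preserves $\mathcal E$.

The same local expression shows that $\pi^*\Sigma$ is the sum of the strict transforms of the $d$ curves $\{c\}\times\mathbb P^1$ at infinity. Each of these maps isomorphically onto $\Sigma$. Therefore
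$$\pi^*\Sigma=dB-G,\quad\pi^*f=A,\quad\pi_*A=df,\quad\pi_*G_j=f,\quad\pi_*B=\Sigma+2f.$$
These identities give (3). ∎

Call $o=(c,u)$ a *scratch point* if $t(c)=u\in\{0,\infty\}$. These are the isotropic scratch points of [W1]. Let $e_o$ be the order of the zero or pole of $t$ at $c$. Let $E_o\in\mathcal E_o$ be the divisor defined by the ideal $(t,u)$ at $o$, or by $(1/t,1/u)$ if $u=\infty$. In the first case,
$$E_o(\mathbf x)=\min(v(t),v(u))\quad\text{for }\mathbf x\text{ centred at }o.$$
Put $E=\sum_oE_o$. Then
$$rB=B,\qquad rG_j=G_j,\qquad rA=A+mB-E,\qquad rE_o=e_oB-E_o.\tag{4}$$

The first formula is clear. The second holds because $r$ is a local automorphism fixing each point blown up in $S$. The third holds because the ideals above form the base ideal of the pencil $t/u$. The fourth follows from the identity $\min(a,a')^++\min(a,a-a')^+=a$ for $a>0$, applied to $a=v(t)$ and $a'=v(u)$, or to their negatives. Here $x^+=\max(x,0)$.

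Using $(rA)^2=0$ to compute $E^2$, we obtain
$$rE=2mB-E,\quad rM=M+2mB-2E,\quad M^2=-2d,\quad M\cdot B=2,\quad E^2=-2m.\tag{5}$$

**Lemma 2.** *The divisor $N_o=sE_o-E_o$ is effective. If $\pi$ has local degree 2 at $o$, then the component of $N_o$ in $\mathcal E_o$ is zero.*

*Proof.* By symmetry, assume $o=(c_0,0)$. Let $\mathbf x=(c,u)$ be a test point centred at $o$, and put $\nu=E_o(\mathbf x)$. For the first claim it suffices to find $\mathbf x'\in s(\mathbf x)$, centred at $o$, with $E_o(\mathbf x')\ge\nu$.

Let $\xi$ be a local parameter at $c_0$. On the disc $v(\xi)>0$, the functions $z,w,t$ are power series over $k$, and $v(t)=e_ov(\xi)$. The closed subdisc $\mathbb D=\{v(t)\ge\nu\}$ contains both $c$ and a solution of $t=u^2$. So the derivative of $\phi=z-u^2w$ vanishes somewhere on $\mathbb D$.

Identify $\mathbb D$ with the unit disc centred at $c$, and write $\phi-\phi(c)=\sum_{j\ge1}a_j\eta^j$. If $v(a_j)>v(a_1)$ for all $j\ge2$, the derivative would have no zero. By Weierstrass preparation, $\phi-\phi(c)$ therefore has at least two zeros in $\mathbb D$. They are simple, since $\pi$ is separable and $\mathbf x$ is generic over $k$. A second zero $c'$ gives $\mathbf x'=(c',u)$.

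If the local degree is 2, then $\mathbf x'$ is the only element of $s(\mathbf x)$ centred at $o$. Exchanging $\mathbf x$ and $\mathbf x'$ gives $E_o(\mathbf x')=E_o(\mathbf x)$, so $N_o(\mathbf x)=0$. ∎

Put $N=\sum_oN_o=sE-E$.

## 4. Upper and lower bounds

### Proof of Theorem C(1)

First suppose that $C_0$ is transverse. Write $\rho=\rho_{d,m}$, and define
$$\Theta=M+\frac{(d-1)(\rho+1)}{\rho}B-\frac2{\rho+1}E.$$
By (5) and $\Phi_{d,m}(\rho)=0$,
$$r\Theta=M+(\rho+1)B-\frac{2\rho}{\rho+1}E.$$
By (3), it follows that $sr\Theta=\rho\Theta-\frac{2\rho}{\rho+1}N$. The nef classes $H_n=b^nH$ therefore satisfy
$$H_{n+1}\cdot\Theta=\rho\,H_n\cdot\Theta-\frac{2\rho}{\rho+1}\,H_n\cdot N.\tag{6}$$

We have $\Theta\cdot B=2$. Also
$$\frac{2m}{(\rho+1)^2}=\frac{\rho-d+1}{\rho(\rho-1)}<\frac1\rho,$$
so
$$\Theta^2=-2d+\frac{4(d-1)(\rho+1)}\rho-\frac{8m}{(\rho+1)^2}>2d-4>0.$$
For small $\eta>0$, both $\Theta-\eta H$ and $H-\eta\Theta$ have positive square and positive product with $B$. By the Hodge index theorem they pair nonnegatively with all nef classes. Hence
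$$\eta\deg b^n\le H_n\cdot\Theta\le\eta^{-1}\deg b^n.\tag{7}$$
Lemma 2 gives $H_n\cdot N\ge0$. So (6) and (7) yield $\deg b^n=O(\rho^n)$.

For arbitrary $C_0$ we specialize, as in [W1]. Move $C_0$ along a smooth curve $J\subset\mathrm{PGL}_3$ through the identity, chosen so that the generic translate is transverse. This does not change $X$, $d$ or $m$.

Let $W\subset J\times X$ be the open set where $z,w$ are finite, $u\ne0,\infty$, and the forms $dz$, $dw$ and $dz-u^2dw$ on $C$ do not vanish. On $W$, the map $r$ is an automorphism and $\pi$ is étale. So the variety of $n$-step orbits in $W$ is étale over $W$, and its closure in $J\times X^{n+1}$ is flat over $J$.

The fibre of this closure at the identity is the cycle of $n$-step orbits for $C_0$, plus an effective cycle. Intersect it with the nef pullbacks of $H$ from the first and last factors. This shows that $\deg b^n$ is at most the corresponding degree for the generic translate, which is $O(\rho^n)$. ∎

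### Proof of Theorem C(2)

Put $\beta=rA-A=mB-E$. Then $r\beta=-\beta$ and $\beta^2=-2m$. Let
$$R\alpha=\alpha+\frac{\alpha\cdot\beta}m\,\beta$$
be the orthogonal reflection along $\beta$. By (4), the isometry $Rr$ fixes $N^1(S)$ pointwise, so it preserves $\mathcal E$.

Thus $T=Rb=(Rr)s$ agrees with $s$ on $N^1(S)$ and preserves $\mathcal E$. Since $s$ is self-adjoint and satisfies (1), the operator $T$ has norm at most $d-1$ on $\mathcal E$, for the norm $\sqrt{-\alpha^2}$.

Put $g_n=\beta\cdot T^n\beta$ and $h_n=\beta\cdot b^n\beta$. From (1), $B^2=0$ and $B\cdot sB=2$, we get
$$g_n=\frac{2m^2}d\big((d-1)^n-(-1)^n\big)+E\cdot T^nE,\qquad|E\cdot T^nE|\le2m(d-1)^n.$$
So $\mathsf g(y)=\sum_{n\ge1}g_ny^n$ converges for $|y|<1/(d-1)$. The number $\mu=\mu_{d,m}$ satisfies $2m\mu=(\mu+1)(\mu+d-1)$. Therefore
$$\mathsf g(1/\mu)\ge\frac{2m^2\mu}{(\mu-d+1)(\mu+1)}-\frac{2m(d-1)}{\mu-d+1}=m.$$
As $\mathsf g(0)=0$, there is a point $y_0\in(0,1/\mu]$ with $\mathsf g(y_0)=m$.

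By the definition of $T$, we have $b^n\beta=Tb^{n-1}\beta-(h_n/m)\beta$. Iterating and pairing with $\beta$ gives
$$h_n=g_n-\frac1m\sum_{j=1}^nh_jg_{n-j}.$$
Since $g_0=-2m$, the series $\mathsf h(y)=\sum_{n\ge1}h_ny^n$ satisfies
$$(1-\mathsf g/m)(1-\mathsf h/m)=1.$$
Its radius of convergence is therefore at most $y_0$, so $\limsup|h_n|^{1/n}\ge\mu$.

Finally, $\beta$ is the difference of the nef classes $rA$ and $A$, and both $mH-rA$ and $mH-A$ are effective. Since $b$ and its adjoint preserve nef classes, $|h_n|\le4m^2\deg b^n$. Hence $\lambda_1(b)\ge\mu$. ∎

## 5. A criterion for equality

The *isotropic lines* are the *vertical* lines $z=\zeta$ and the *horizontal* lines $w=\zeta$, with $\zeta$ finite. Such a line is *regular* if it meets $C_0$ in $d$ distinct points. These points are then nonsingular and the intersections are transversal.

A *chain* is a sequence $\ell_0,\dots,\ell_n$ of alternately vertical and horizontal lines such that
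$$c_j:=\ell_{j-1}\cap\ell_j\in C_0\qquad\text{and}\qquad\ell_{j+1}\ne\ell_{j-1}$$
for all applicable $j$. We say that $\ell_0$ *escapes* if, in every chain starting at $\ell_0$, all the lines $\ell_j$ with $j\ge1$ are regular.

Call a transverse curve *free* if every isotropic line $\ell$ tangent to one of its branches satisfies two conditions:

* **(F1)** $\ell$ meets $C_0$ in exactly $d-1$ points, all nonsingular.
* **(F2)** $\ell$ escapes.

Under (F1), every $e_o$ equals 1, because $\operatorname{char}k\ne2$. The $E_o$ are then the exceptional curves of the blowup $P\to S$ at the scratch points. This surface $P$ is Weinreich's modified phase space.

**Proposition 3.** *If $C_0$ is free, then $b$ is algebraically stable on $P$ and $\lambda_1(b)=\rho_{d,m}$.*

*Proof.* Identify a point $(c,u)$, with $c$ affine and $u\in\{0,\infty\}$, with the flag $(c,\ell)$, where $\ell$ is the corresponding isotropic line through $c$. The $\pi$-fibre of this point consists of the flags on $\ell$. The local degrees of $\pi$ there are the intersection multiplicities with $\ell$. Using Lemma 2 for the second statement, we obtain three rules.

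1. If $\ell$ is regular, then $s\mathcal E_{(c,\ell)}\subset\bigoplus_{c'\ne c}\mathcal E_{(c',\ell)}$.
2. If $o=(c,\ell)$ is a scratch point, then $N_o\in\bigoplus_{c'\ne c}\mathcal E_{(c',\ell)}$.
3. If neither of the two isotropic lines $\ell,\ell'$ through $c$ is tangent at $c$, then $r$ is a local isomorphism at $(c,\ell)$, and $r\mathcal E_{(c,\ell)}=\mathcal E_{(c,\ell')}$.

Consider the chains with $n\ge1$ in which $\ell_0$ is a tangent and $c_1$ is not its point of tangency. Let $\mathcal F$ be the sum of the spaces $\mathcal E_{(c_n,\ell_n)}$ over all these chains. By (F2) and the three rules,
$$rN_o\in\mathcal F,\qquad b\mathcal F\subset\mathcal F.$$
The flags occurring in $\mathcal F$ lie on regular lines, whereas $E_o$ and $N_o$ are supported over flags on tangent lines. So $\mathcal F$ and $N^1(P)$ are orthogonal to each other. By rule 2, both are also orthogonal to $N$.

Lemma 1 and (4) now show that $b$ preserves $N^1(P)\oplus\mathcal F$. By (2), the action of $(b^n)_*$ on $N^1(P)$ is the action of $b^n$ on the quotient $(N^1(P)\oplus\mathcal F)/\mathcal F$. Hence $(b^n)_*=(b_*)^n$.

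Moreover, $H_n\in N^1(P)\oplus\mathcal F$, so $H_n\cdot N=0$ for all $n$. By (6) and (7), $\deg b^n$ lies between two positive multiples of $\rho_{d,m}^{\,n}$. ∎

## 6. An escaping tangent

Let $\Omega$ be an algebraically closed field of characteristic $\ne2$, with a real valuation $v$ and valuation ring $\mathcal O$. The residue characteristic is arbitrary.

**Proposition 4.** *Let $d\geq 3$ and*
$$F=a_1z^d+a_2w^d-zw\,U(z,w)+\epsilon\,Q(z,w),$$
*where $U,Q\in\mathcal O[z,w]$, $\deg U\le d-2$, $\deg Q\le d$ and $0<v(\epsilon)<\infty$. Suppose that $a_1$, $a_2$, $U(0,0)$ and $Q(0,0)$ are units of $\mathcal O$. Suppose also that one of the following holds:*

* *(i) $d-1$ is a unit;*
* *(ii) $d-1=0$ in $\Omega$, and $U_z(0,0)$ and $U_w(0,0)$ are units.*

*Then the curve $F=0$ has a nonsingular point whose tangent is vertical and escapes.*

*Proof.* Normalize $v(\epsilon)=d$. Define the *level* of the line $z=\zeta$ or $w=\zeta$ to be $v(\zeta)$. The hypotheses are symmetric in $z$ and $w$, so each statement below about vertical lines also holds for horizontal lines.

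**Step 1: Newton polygons.** Let $\alpha=v(\zeta)\in(0,\infty]$, and write $F(\zeta,w)=\sum f_jw^j$. Then:

* $v(f_d)=0$;
* $v(f_j)\ge\min(\alpha,d)$ for $1\le j\le d-1$, and $v(f_1)=\alpha$ if $\alpha<d$;
* $v(f_0)\ge\min(d\alpha,d)$, and $v(f_0)=d$ if $\alpha>1$.

The Newton polygon gives the valuations of the roots.

**(a)** If $\alpha\ge d-1$, all $d$ roots have valuation 1.

**(b)** If $0<\alpha<d-1$, then $v(f_0)>d\alpha/(d-1)$, so the polygon has a vertex at $(1,\alpha)$. There are $d-1$ roots of valuation $\alpha/(d-1)$ and exactly one root of larger valuation. If $\alpha>1$, this last root has valuation $d-\alpha$.

**Step 2: Nonregular lines.** We claim that there is a number $\gamma\in(1,d-1]$ with the following property.

> $(*)$ Every nonregular line of positive level has level at least $\gamma$. At each of its intersections with the curve, the other coordinate has valuation in $(0,\gamma)$.

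Let $(z,w)$ satisfy $F=F_w=0$ and $v(z)>0$. By Step 1, $v(w)>0$. The equations $F_w=0$ and $F-wF_w=0$ read
$$z(U+wU_w)=da_2w^{d-1}+\epsilon Q_w,\tag{8}$$
$$a_1z^d-(d-1)a_2w^d+zw^2U_w=-\epsilon(Q-wQ_w).\tag{9}$$
The factor $U+wU_w$ is a unit, and the right side of (9) has valuation exactly $d$.

In case (i), equation (8) gives $v(z)\ge\min((d-1)v(w),d)$. Both $v(z^d)$ and $v(zw^2)$ therefore exceed $\min(dv(w),d)$. So (9) forces $v(w)=1$, and then $v(z)\ge d-1$. By (a), property $(*)$ holds with $\gamma=d-1$.

In case (ii), $d=1$ in $\Omega$, and $d\ge4$ because the characteristic is odd. The middle term on the left of (9) vanishes, so $v(z)<d$. Then (8) gives $v(z)=(d-1)v(w)$. The left side of (9) now has valuation $(d+1)v(w)$. Thus
$$v(w)=\frac d{d+1},\qquad v(z)=\gamma:=\frac{d(d-1)}{d+1}\in(1,d-1).$$
By (b), the roots on this line have valuation $d/(d+1)$ or $2d/(d+1)$. Both are less than $\gamma$, since $d\ge4$. This proves $(*)$.

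In both cases $v(w)\le1<v(z)$. Hence
$$F_z=da_1z^{d-1}-w(U+zU_z)+\epsilon Q_z$$
has valuation $v(w)$. So $(z,w)$ is a nonsingular point with vertical tangent.

**Step 3: Every nonregular line of positive level escapes.** Take a chain starting at such a line, and let $\alpha_j$ be the level of $\ell_j$. By $(*)$,
$$0<\alpha_1<\gamma\le\alpha_0.$$
Suppose that $0<\alpha_j<\min(\gamma,\alpha_{j-1})$, and apply (b) to $\ell_j$. The root corresponding to $\ell_{j-1}$ has valuation $\alpha_{j-1}>\alpha_j/(d-1)$. It is therefore the unique root of larger valuation. Since $\ell_{j+1}\ne\ell_{j-1}$, we get
$$\alpha_{j+1}=\frac{\alpha_j}{d-1}.$$
By induction, $0<\alpha_j<\gamma$ for all $j\ge1$. By $(*)$, all these lines are regular.

**Step 4: Such a line exists.** Denote reduction modulo the maximal ideal by a bar. Near the origin, $\bar F_w=0$ is a smooth branch with parameter $w$. On this branch $z$ has order at least $d-1$, and exactly $d-1$ in case (ii).

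Along the branch, $\bar F=\bar F-w\bar F_w$ is the reduction of the left side of (9). It has order $d$ in case (i) and $d+1$ in case (ii). So $\bar F$ and $\bar F_w$ have no common factor vanishing at the origin. Every nonconstant factor of $\bar F$ does vanish there, because $\deg\bar F=d$ and $\bar F(0,w)=\bar a_2w^d$. Hence $\bar F$ and $\bar F_w$ are coprime.

The resultant $\operatorname{Res}_w(F,F_w)\in\mathcal O[z]$ therefore has nonzero reduction, and this reduction vanishes at $z=0$. So the resultant has a root of positive valuation. That root defines a nonregular vertical line of positive level, to which Steps 2 and 3 apply. ∎

## 7. Proofs of the equality statements

One escaping tangent suffices, because the vertical tangents of a generic curve are conjugate.

**Lemma 5.** *Let $V$ be an irreducible, $\mathrm{PGL}_3$-invariant variety of irreducible plane curves of degree $d$. The vertical tangents of its generic member are conjugate over $k(V)$. If that member satisfies (F1) and has one escaping vertical tangent, then it is free, and so is every very general member of $V$.*

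*Proof.* Let $C'$ be the generic member, over $K=\overline{k(V)}$. Let $I$ be the common point at infinity of the vertical lines. Consider the variety
$$\{(h,c):h\in\mathrm{PGL}_3,\ h(I)\in T_cC'\},$$
where $c$ ranges over the normalization of $C'$. It is open in a projective bundle over that normalization, so it is irreducible. Its fibre over the generic $h$ is therefore a single conjugacy class over $K(h)$.

This fibre describes the vertical tangents of $h^{-1}C'$, which is again a generic member of $V$. Its field of definition is contained in $K(h)$, so the first claim follows.

Field automorphisms fixing the curve preserve chains and regular lines. So if one vertical tangent escapes, they all do. The same then holds for horizontal tangents, because $V$ is invariant under $z\leftrightarrow w$. The generic member is transverse by $\mathrm{PGL}_3$-invariance, and hence is free.

For each $n\geq 1$, consider the curves having a chain $\ell_0,\dots,\ell_n$ from a tangent to a nonregular line. By Chevalley's theorem they form a constructible subset of $V$. So do the curves that are not transverse or fail (F1). None of these countably many sets contains the generic point, so each lies in a proper closed subset. ∎

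### Proof of Theorem A

Let $V$ be the space of smooth curves of degree $d$. On a fixed line, having at most $d-2$ distinct intersection points is a condition of codimension 2 on the curve. Isotropic lines vary in one parameter, so the generic curve satisfies (F1).

Let $Q=\sum_{i+j\le d}q_{ij}z^iw^j$ have indeterminate coefficients. Let $\Omega$ be an algebraic closure of $k(q_{ij})((\epsilon))$, with the $\epsilon$-adic valuation. The coefficients of
$$F=z^d+w^d-zw(1+z+w)+\epsilon Q$$
are algebraically independent over $k$, so $F=0$ is the generic curve.

Proposition 4 applies: use case (ii) if $\operatorname{char}k$ divides $d-1$, and case (i) otherwise. Lemma 5 and Proposition 3 complete the proof. ∎

### Proof of Theorem B

The stated curve has equation $F=z^d+w^d-zw+p/q=0$, and it is transverse. The common zeros of $F$ and $F_w$ are given by
$$z=dw^{d-1},\qquad qd^dw^{d(d-1)}-q(d-1)w^d+p=0.$$
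The reciprocal of the last polynomial is Eisenstein at $q$. So these zeros are all conjugate over $\mathbb Q$.

Apply Proposition 4(i) over $\overline{\mathbb Q}_p$, with $U=Q=1$ and $\epsilon=p/q$. One of these zeros is a nonsingular point with an escaping tangent, so all of them are. In particular, the curve is smooth.

On a vertical tangent $z=\zeta$ we have $\zeta\ne0$. A multiple root of $F(\zeta,w)$ is a root of $d\cdot F-wF_w$, which has degree exactly 1 in $w$. The multiple root is therefore unique. It is only double, since $F_{ww}=d(d-1)w^{d-2}\ne0$ there. This proves (F1) for vertical tangents. By symmetry the curve is free, and Proposition 3 applies.

For density we use Hilbert's irreducibility theorem with weak approximation [S, Chapter 3]. It states that an irreducible polynomial over $\mathbb Q(i)(y_1,\dots,y_n)$ remains irreducible over $\mathbb Q(i)$ at a set of points of $\mathbb Q^n$ that is dense in $\mathbb R^n\times\mathbb Q_p^n$.

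Take the $y_j$ to be the coefficients of $F$ in the coordinates $x_0,x_1$. For generic $F$, the polynomial $\operatorname{Res}_w(F,F_w)$ has degree $d(d-1)$. Its roots are distinct by (F1) and conjugate by Lemma 5, so it is irreducible.

Fix a prime $p\nmid2(d-1)$. Any real polynomial of degree $d$ can then be approximated by polynomials $F\in\mathbb Q[x_0,x_1]$ such that:

* the curve $F=0$ is smooth and transverse, and satisfies (F1);
* its vertical tangents are conjugate over $\mathbb Q(i)$;
* $F\equiv z^d+w^d-zw+p\pmod{p^2}$.

Proposition 4(i), with $\epsilon=p$, gives one escaping vertical tangent, so all of them escape. The horizontal tangents are their complex conjugates, so they escape too. The curve is free, and Proposition 3 applies. ∎

### Proof of Theorem C(3)

Put $\delta=\binom{d-1}2-g$. Let $V$ be the variety of irreducible complex curves of degree $d$ with exactly $\delta$ nodes and no other singularities. We use two classical results.

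* The variety $V$ is irreducible, of codimension $\delta$ (Harris [H]).
* Near an irreducible nodal curve, the discriminant hypersurface is a transversal union of smooth branches, one for each node. The branch for a node $c$ has tangent space $\{Q:Q(c)=0\}$. A general point of the intersection of any $\delta$ of these branches lies in $V$ (Severi; see [Se, §4.7]).

A complex curve has only finitely many flex tangents, multiple tangents and tangents through singular points. By $\mathrm{PGL}_3$-invariance, the generic member of $V$ therefore satisfies (F1).

Consider the rational curve
$$z=\frac{\tau^{d-1}}{1+\tau^d},\qquad w=\frac\tau{1+\tau^d}.$$
The parameters $0$ and $\infty$ map to the origin. Two distinct parameters $\tau,\zeta\tau\in\mathbb C^*$ have the same image in $\mathbb P^2$ exactly when $\zeta^{d-2}=1$ and $\zeta\tau^d=1$. So the curve has degree $d$, and it has
$$1+\frac{d(d-3)}2=\binom{d-1}2$$
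distinct points with two branches. By the genus formula, these points are nodes and there are no other singularities.

Each coordinate axis meets this curve only at the origin, which is a double point. Its equation therefore has the form
$$F_0=a_1z^d+a_2w^d-zwU,\qquad a_1a_2U(0,0)\ne0.$$

Since $g\ge1$, we can choose $\delta$ nodes other than the origin. Let $Y$ be the intersection of the corresponding branches in the space of polynomials. It is a smooth germ at $F_0$, and it is Zariski dense in the cone over $\overline V$. By transversality, the function $F\mapsto F(0,0)$ has nonzero differential on $Y$ at $F_0$.

Choose local coordinates $y_j$ on $Y$ centred at $F_0$, and substitute $y_j=\epsilon q_j$ with indeterminates $q_j$. This embeds the local ring of $Y$ in $\mathbb C(q_j)[[\epsilon]]$. It expresses the generic member of $V$ as $F_0+\epsilon Q$ with $Q(0,0)$ a unit. Proposition 4(i), Lemma 5 and Proposition 3 now give $\lambda_1(b)=\rho_{d,m}$, where $m=d(d-1)-2\delta=2d+2g-2$. ∎

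## References

[BFJ] S. Boucksom, C. Favre, M. Jonsson, *Degree growth of meromorphic surface maps*, Duke Math. J. 141 (2008), 519–538.

[G] A. Glutsyuk, *On quadrilateral orbits in complex algebraic planar billiards*, Moscow Math. J. 14 (2014), 239–289.

[H] J. Harris, *On the Severi problem*, Invent. Math. 84 (1986), 445–461.

[K] N. Katz, *p-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350, Springer, 1973, 69–190.

[RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.

[S] J.-P. Serre, *Topics in Galois Theory*, Jones and Bartlett, 1992.

[Se] E. Sernesi, *Deformations of Algebraic Schemes*, Springer, 2006.

[T] T. T. Truong, *Relative dynamical degrees of correspondences over a field of arbitrary characteristic*, J. Reine Angew. Math. 758 (2020), 139–182.

[W1] M. Weinreich, *The dynamical degree of billiards in an algebraic curve*, J. Geom. Anal. 35 (2025), article 22; arXiv:2305.14287.

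[W2] M. Weinreich, *Algebraic billiards in the Fermat hyperbola*, Adv. Math. 483 (2025), 110674; arXiv:2406.16172.
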